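\documentclass{article}
\usepackage{amsmath,amssymb}
\def\Q{{\bf Q}}
\def\Z{{\bf Z}}
\def\F{{\bf F}}
\def\C{{\bf C}}
\def\OO{{\cal O}}
\def\fa{{\mathfrak a}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fs{{\mathfrak s}}
\def\fsl{{\mathfrak{sl}}}
\def\fso{{\mathfrak{so}}}
\def\fsp{{\mathfrak{sp}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{Large}
\centerline{Superelliptic Jacobians with large Galois group}
\centerline{have uniformly open $l$-adic image}
\end{Large}
\vspace*{2ex}

\begin{quote}
\begin{small}
{\bf Abstract.} Let $q$ be a power of a prime $l$, let $f$ be a polynomial over a number field $K$ whose degree $n\geq5$ is prime to $l$, and let $J$ be the primitive part of the Jacobian of $y^q=f(x)$. The Galois group of $f$ describes the $l$-adic representation of $J$ modulo $1-\zeta_q$. For $l>n$ this group lifts to characteristic zero, so group theory alone does not even force the $l$-adic image to be infinite. We show that if the Galois group is $A_n$ or $S_n$ then the image nevertheless contains a congruence subgroup of the special unitary (or, for $q=2$, symplectic) group. The level of this subgroup depends only on $q$, $n$, and the local degree of $K$ at one place above $l$. This is a uniform open image theorem in families of arbitrarily large dimension. It implies the Mumford--Tate conjecture for each such $J$, and a uniform bound on the Galois-invariant $l$-primary part of its geometric Brauer group. We give examples showing that the dependence on the local degree cannot be removed, and that the image can be smaller than the generic one even over $\Q$.
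\end{small}
\end{quote}

{\bf 0.~Introduction.}
Let $q$ be a power of a prime $l$, and $f\in K[x]$ a separable polynomial of degree $n$ prime to $l$, where $K$ has characteristic zero. Let $J$ be the part of the Jacobian of $y^q=f(x)$ that does not come from a curve with smaller $q$; for $q=l$ this is the whole Jacobian. Its Tate module $T=T_l(J)$ is free of rank $n-1$ over $\Z_l[\zeta_q]$. Let $S$ be the group of $\Z_l[\zeta_q]$-linear automorphisms of $T$ that have determinant $1$ and preserve the Weil pairing, and let $S(N)$ be its subgroup of elements congruent to $1$ mod $l^N$. We ask how much of $S$ lies in the image of Galois, uniformly in $f$.

For a family of abelian varieties over a curve, Cadoret and Tamagawa \cite{CT} proved that the index of the $l$-adic image is bounded at all but finitely many points of bounded degree. Their proof rests on Faltings' finiteness theorems. Over a base of higher dimension, such as ours, the corresponding statement is not known in general. The other standard tool is a lifting lemma like Serre's \cite[IV, 3.4]{Serre1}, which deduces the $l$-adic image from the residual one. Here the residual image is the Galois group of $f$, and no such lemma holds (see section~4).

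Much is known about an individual $J$ when $\Gal(f)$ is $A_n$ or $S_n$. Zarhin determined its endomorphism ring \cite{Z2}, and proved that the image is open in the hyperelliptic case \cite{Z1}. Xue and Zarhin \cite{XZ} determined the Hodge group under numerical conditions on $n$ and $q$. For $q=l$, Garnek \cite{Garnek} determined the image up to the determinant, and proved the Mumford--Tate conjecture, under further conditions on $f$. In this paper we assume only the condition on $\Gal(f)$, and obtain a bound independent of $f$.

\vspace*{1ex}

{\bf Theorem.} {\sl Let $q$ be a power of $l$, let $n\geq5$ be prime to $l$, and let $F$ be a finite extension of $\Q_l$. There is an integer $N=N(q,n,F)$ with the following property. If $K$ is any subfield of $F$, and $f\in K[x]$ has degree $n$ and Galois group $A_n$ or $S_n$ over $K$, then the image of $\Gal(\overline K/K)$ in $\Aut(T)$ contains $S(N)$.}

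\vspace*{1ex}

Since $\Q_l$ has finitely many extensions of degree at most $d$, one $N$ serves for all number fields of degree at most $d$. It also serves for all number fields, of whatever degree, that have one place of local degree at most $d$ above $l$. In this respect the Theorem differs from the uniform bounds obtained from the Bombieri--Lang conjecture, which concern fields of bounded degree. (See \cite{Turcas} for such bounds, and for a report of a recently announced proof of that conjecture.) We use no finiteness theorem for rational points. On the other hand, our proof gives no explicit value of $N$, and it does not settle the uniformity problem for polynomials with arbitrary Galois group.

If no $N$ existed, the Galois images of a sequence of polynomials would converge to a closed group $H$ that is too small. There need not be any abelian variety behind $H$. But $H$ retains the residual image, and by a theorem of Liu it also retains the Hodge--Tate decomposition at $l$. We describe these two pieces of information in section~1. In section~2 we show that together they force $H$ to be large. The plan of that section, which plays the residual representation against the list of minuscule weights, is Zarhin's \cite{Z1}. In section~3 we pass to the limit, using Frattini subgroups as in \cite{Serre1,CT}, and derive the corollaries. Section~4 contains the examples.

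\vspace*{2ex}

{\bf 1.~The abelian variety $J$ and the group $S$.}
Put $m=n-1$, and assume that the ground field contains a primitive $q$-th root of unity $\zeta$. The smooth projective curve $C: y^q=f(x)$ has a single point $\infty$ at infinity, and an automorphism $\delta(x,y)=(x,\zeta y)$. On $\Jac(C)$ we have $1+\delta+\cdots+\delta^{q-1}=0$. We define
$$
J=(1+\delta+\cdots+\delta^{q/l-1})\Jac(C).
$$
Then $\delta$ satisfies the $q$-th cyclotomic polynomial on $J$, so $T$ is a free module over the discrete valuation ring $\OO=\Z_l[\delta]\cong\Z_l[\zeta_q]$. Let $E$ be its field of fractions, $\lambda=1-\delta$ its uniformizer, and $V=T\otimes\Q_l$.

The holomorphic differentials on $C$ have the basis $x^{j-1}dx/y^i$ with $0<i<q$ and $0<j<ni/q$. From now on $i$ denotes a unit mod $q$, represented in the interval $(0,q)$. The eigenvalues of $\delta$ on the Lie algebra of $J$ are thus the $\zeta^{-i}$, with multiplicities
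$$
n_i=\lfloor ni/q\rfloor .
$$
Since $n_i+n_{-i}=m$, the rank of $T$ over $\OO$ is $m$.

Let $\alpha_1,\ldots,\alpha_n$ be the roots of $f$. The divisors $(\alpha_j,0)-\infty$ generate a subgroup $(\Z/q\Z)^n/\langle(1,\ldots,1)\rangle$ of $\Jac(C)$ fixed by $\delta$. The operator defining $J$ multiplies this subgroup by $q/l$, so carries it onto a subgroup of $J[\lambda]$ of order $l^m$. This is all of $J[\lambda]$. We recover the known isomorphism of Galois modules \cite{Schaefer,Z2}
$$
T/\lambda T\cong M:=\F_l^n/\langle(1,\ldots,1)\rangle .
$$
Because $n\geq5$ and $l\nmid n$, the group $A_n$ acts absolutely irreducibly on $M$. It is simple, and has no proper subgroup of index at most $m$.

The canonical polarization gives a $\delta$-invariant alternating form $e$ on $T$, nondegenerate on $V$. Separable polynomials of degree $n$ over $\C$ form a connected family, so the pair $(T,e)$ is the same for all $f$, up to $\OO$-linear isomorphism and scaling of $e$ by a unit. We fix one such pair. Galois then acts through the compact group $U$ of $\OO$-linear automorphisms of $T$ that preserve $e$ up to a factor in $\Z_l^*$. All commutators of $U$ lie in $S$.

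Let $\Omega$ be the completion of an algebraic closure of $\Q_l$, and fix $\zeta\in\Omega$. We have $V\otimes_{\Q_l}\Omega=\bigoplus_i W_i$, where $W_i$ is the $m$-dimensional space on which $\delta=\zeta^{-i}$. The form $e$ puts $W_i$ in duality with $W_{-i}$. Hence the Lie algebra $\fs$ of $S$ satisfies
$$
\fs\otimes\Omega=\prod_{i\bmod\pm1}\fsl(W_i)\quad(q>2),
\qquad
\fs\otimes\Omega=\fsp(W_1)\quad(q=2).
$$
For each unit $b$, an automorphism of $\Omega/\Q_l$ taking $\zeta$ to $\zeta^b$ gives semilinear bijections $W_i\to W_{bi}$ that commute with $\End_E(V)$.

We need two properties of the $n_i$. We claim that for $q>2$:
\begin{itemize}
\item[(A)] there is a unit $i$ with $0<n_i<m/2$;
\item[(B)] if $a$ is a unit such that $n_{ai}=n_i$ whenever $0<n_i<m$, then $a=\pm1$.
\end{itemize}

For (A) it is enough to find a unit with $1/5\leq i/q<2/5$, because then $1\leq n_i<2n/5\leq m/2$. For $q=3,4,5,7,8,9$ take $i=1,1,1,2,3,2$ respectively. For larger $q$ the interval $[q/5,2q/5)$ contains two consecutive integers, and at least one of them is a unit.

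For (B), let $k$ be a value of $n_i$ given by (A), and let $I$ be the set of units $i$ with $n_i=k$. It consists of all the units in an interval of length $q/n\leq q/5$. Multiplication by $a$ induces a permutation $\phi$ of $I$. If $\phi$ is the identity then $a=1$, so assume it is not. Consecutive elements $i<i'$ of $I$ differ by $1$ or $2$. Thus
$$
2\,\frac{\phi(i')-\phi(i)}{i'-i}
$$
is an integer, congruent to $2a$ mod $q$ and less than $q/2$ in absolute value. It is therefore independent of the pair $i,i'$. So $\phi$ is the restriction of an affine function, whose slope must be $-1$ since $\phi$ is a nontrivial permutation of a finite set. Hence $2a\equiv-2\bmod q$. Apart from $a=\pm1$, this leaves only $a=q/2-1$ with $q\geq8$ a power of $2$. In that case $0<n_a<m$ and $a^2=1$, so the hypothesis gives $n_a=n_1$. This is false, because $a/q-1/q\geq1/4>1/n$.

\vspace*{2ex}

{\bf 2.~Closed subgroups that are large mod $\lambda$.}
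Let $H$ be a closed subgroup of $U$, and $\fh\subset\End_E(V)$ its Lie algebra over $\Q_l$. We suppose that
\begin{itemize}
\item[(i)] the image of $H$ in $\Aut(T/\lambda T)$ contains a copy of $A_n$ acting as it does on $M$, and
\item[(ii)] $\fh\otimes\Omega$ contains an element $\Theta$ that acts on each $W_i$ as an idempotent of rank $n_i$.
\end{itemize}
{\sl We claim that $[\fh,\fh]=\fs$.}

Passing to an open subgroup, we may assume that the image of $H$ is exactly $A_n$. The kernel is a pro-$l$ group. Any subgroup of $H$ that maps onto $A_n$ spans $\End_\OO(T)$, by Burnside's theorem and Nakayama's lemma, and so acts irreducibly on each $W_i$. This applies in particular to every subgroup of index at most $m$.

Choose $i$ as in (A) if $q>2$, and $i=1$ if $q=2$. Put $W=W_i$, and let $\fg$ be the image of $\fh\otimes\Omega$ in $\End(W)$. It is normalized by $H$, and it does not consist of scalars, since it contains $\Theta|_W$. The sum of the irreducible $\fg$-submodules of $W$ is stable under $H$, so it is all of $W$. The isotypic components, at most $m$ in number, are permuted by $H$. The stabilizer of a component acts irreducibly on $W$, so there is only one. It follows that $\fg$ is reductive and that its center consists of scalars.

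Let $\fa$ be a simple ideal of $\fg$. There are at most $m$ of these, so the stabilizer $H_1$ of $\fa$ is an open subgroup of $H$ that maps onto $A_n$. Write $W=X\otimes Y$, where $\fa$ acts irreducibly on $X$ and trivially on $Y$. Then $\fg\subset\End(X)\otimes1+1\otimes\End(Y)$. Each element of $H_1$ normalizes the algebra $\End(X)\otimes1$ generated by $\fa$, and so has the form $x\otimes y$.

We next show that $\dim Y=1$. Consider the $3$-cycles in $A_n$ if $l\neq3$, and the double transpositions if $l=3$. Their order is prime to $l$, so each lifts to an element of $H_1$ of the same order. Call these lifts {\sl special}. A special element fixes a subspace of codimension exactly $2$ in $W$, as it does in $M$. The special elements generate a group that maps onto $A_n$, so together they act irreducibly on $W$.

If $x\otimes y$ is special then $x$ and $y$ are diagonalizable. If moreover $x$ is not a scalar, then the fixed space of $x\otimes y$ has codimension at least $\dim Y$. By irreducibility some special element has $x$ nonscalar, so $\dim Y\leq2$. In the same way, if $\dim Y=2$ then $\dim X=2$. So we need only exclude $\dim X=\dim Y=2$, in which case $n=5$.

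In that case write $\Theta|_W=\Theta_X\otimes1+1\otimes\Theta_Y$. It has just two eigenvalues, so one of $\Theta_X,\Theta_Y$ has a single eigenvalue. Hence $n_i=2=m/2$, which by the choice of $i$ means that $q=2$. Now $e$ is an alternating form on $X\otimes Y$ invariant under $\fa=\fsl(X)$. It is therefore the product of an alternating form on $X$ and a nondegenerate symmetric form on $Y$. The group $H_1$ permutes the two isotropic lines of $Y$, so a subgroup of index at most $2$ acts reducibly on $W$. But this subgroup still maps onto $A_5$, a contradiction.

Thus $\fa$ acts irreducibly on $W$, and contains the traceless part of $\Theta|_W$. That element is semisimple, with eigenvalues $1-n_i/m$ and $-n_i/m$. The irreducible representations of a simple Lie algebra in which a semisimple element has exactly two eigenvalues are known (\cite[\S3]{Serre2}, \cite[1.3.9]{Deligne1}). Up to automorphisms of the algebra, each is one of:
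\begin{itemize}
\item the $k$-th exterior power of the standard representation of $\fsl_d$, with $1\leq k\leq d/2$;
\item the standard representation of a symplectic or orthogonal algebra;
\item a spin or half-spin representation.
\end{itemize}

Suppose that a special element $g$ induces an inner automorphism of $\fa$. Then $g$ is a scalar multiple of an element of a maximal torus of the group with Lie algebra $\fa$. As $g$ is not a scalar, $\beta(g)\neq1$ for some root $\beta$. In the representations listed, the pairs $\{\mu,\mu-\beta\}$ of weights are disjoint, and $g$ fixes at most one of the two weight spaces in each pair. So there are at most two such pairs. Counting them, we obtain
\begin{equation}
\binom{d-2}{k-1}\leq2\ \ \hbox{(exterior powers)},
\qquad
\frac m4\leq2\ \ \hbox{(spin, half-spin)}.
\label{eq:pairs}
\end{equation}

If $q=2$ then $W$ is symplectic. Apart from the standard representation of $\fsp_m$, this leaves the exterior powers with $d=2k$ and $k\geq3$ odd, and spin or half-spin representations with $m\geq32$. In these cases $\fa$ has no outer automorphism of order $3$, so (\ref{eq:pairs}) applies, and excludes them. Hence $\fa=\fsp(W)$, which proves the claim for $q=2$.

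If $q>2$ then $W$ is not self-dual, because $n_i\neq m/2$. So it is an exterior power with $k<d/2$, or a half-spin representation of $\fso_{2r}$ with $r\geq5$ odd. No outer automorphism preserves such a representation, so again (\ref{eq:pairs}) applies. It excludes the half-spin representations, which have $m\geq16$. It also excludes $k\geq2$, for then $d\geq5$ and $\binom{d-2}{k-1}\geq3$. Hence $\fa=\fsl(W)$.

It remains to see that for $q>2$ the different factors $\fsl(W_i)$ are independent. By the semilinear bijections of section~1, what we have proved for one $i$ holds for all $i$. Thus $\fh$ is reductive, its center acts on each $W_i$ by scalars, and the semisimple algebra $\fh'=[\fh,\fh]\otimes\Omega$ maps onto each simple factor of $\fs\otimes\Omega$.

If $\fh'\neq\fs\otimes\Omega$, two of these projections have the same kernel. An automorphism of $\fsl_m$ takes the standard representation to itself or to its dual. Therefore $W_{ai}\cong W_i$ as $\fh'$-modules, for some $a\neq\pm1$ and some $i$. Using the semilinear bijections again, we find that this holds for every $i$, with the same $a$. The component of $\Theta$ in $\fh'$ acts on $W_i$ as $\Theta-n_i/m$. Comparing its eigenvalues on $W_i$ and $W_{ai}$, we get $n_{ai}=n_i$ whenever $0<n_i<m$. This contradicts (B), and the claim is proved.

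\vspace*{2ex}

{\bf 3.~Passing to the limit.}
We now prove the Theorem. Adjoining $\zeta$ to $K$ and $F$ preserves the hypothesis on $\Gal(f)$, because $A_n$ is perfect. So we assume $\zeta\in K\subset F\subset\Omega$.

Let $F'$ be the compositum of all extensions of $F$ of degree at most $\#{\rm GL}_{2\dim J}(\Z/15\Z)$. It is a finite extension of $F$; write $D=\Gal(\overline F/F')$. For every $f\in F[x]$ the points of $J[15]$ are defined over $F'$, so $J$ has semistable reduction over $F'$ \cite[IX, 4.7]{SGA7}. Hence $V$ is a semistable representation of $D$ with Hodge--Tate weights $0$ and $1$. The weight $1$ part is given by the Lie algebra of $J$, so weight $1$ has multiplicity $n_i$ in $W_i$.

We use two results of $l$-adic Hodge theory.
\begin{itemize}
\item Liu's theorem \cite{Liu}: let $L$ be a $\Z_l$-lattice with a continuous action of $D$. Suppose that for each $k$ the module $L/l^kL$ is the quotient of two $D$-stable lattices in a semistable representation with weights in $\{0,1\}$. Then $L\otimes\Q_l$ is semistable with weights in $\{0,1\}$.
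\item Sen's theorem \cite{Sen}: let $\rho$ be a Hodge--Tate representation of $D$. The operator that multiplies the weight $w$ part by $w$ lies in ${\rm Lie}(\rho(D))\otimes\Omega$.
\end{itemize}

Suppose the Theorem false. Then for each $j$ there is a pair $(K_j,f_j)$ satisfying its hypotheses whose Galois image $G_j\subset U$ does not contain $S(j)$. Let $\rho_j:D\to G_j$ be the restriction to $D$. For each $k$ there are finitely many possibilities for $G_j$ mod $l^k$. The same is true of $\rho_j$ mod $l^k$, because $F'$ has finitely many extensions of each degree. We pass to a subsequence along which, for every $k$, both are eventually constant. In the limit we obtain a closed subgroup $H\subset U$ and a continuous homomorphism $\rho:D\to H$. Clearly $H$ satisfies~(i).

We claim that it also satisfies (ii). By Liu's theorem $\rho$ is semistable with weights in $\{0,1\}$. By Sen's theorem the projection $\Theta$ onto the weight $1$ part lies in $\fh\otimes\Omega$. Its rank on $W_i$ is the Hodge--Tate weight of the character $\det_E\rho$ at the corresponding embedding of $E$.

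Now the characters $\det_E\rho_j$ are semistable, and all have the weights $n_i$. The quotient of any two is semistable with all weights zero, and hence unramified. So they all agree on the inertia group, and their limit $\det_E\rho$ agrees with them there. Hodge--Tate weights depend only on the restriction to inertia. Thus $\Theta$ has rank $n_i$ on $W_i$, as claimed.

By section~2, the closure $H'$ of the commutator subgroup of $H$ is open in $S$. Choose $N\geq1$ with $S(N)\subset H'$. The group $S(N)$ is a finitely generated pro-$l$ group, so its Frattini subgroup is open, and contains $S(k)$ for some $k\geq N$. For large $j$ in our subsequence, $G_j$ and $H$ agree mod $l^k$. So do their closed commutator subgroups $G_j'$ and $H'$, both of which lie in $S$. Hence
$$
(G_j'\cap S(N))\cdot S(k)=S(N).
$$
A closed subgroup that maps onto the Frattini quotient is the whole group, so $G_j\supset S(N)$. For $j\geq N$ this contradicts the choice of $G_j$. The Theorem is proved.

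\vspace*{1ex}

We draw two consequences, for $f$ as in the Theorem.

First, {\sl if $K$ is a number field then $J$ satisfies the Mumford--Tate conjecture.} Every number field embeds in some $F$, so the Theorem applies. The identity component of the Zariski closure of the $l$-adic image lies in the Mumford--Tate group \cite{Deligne2}. The latter commutes with $\delta$ and preserves $e$ up to scalars, so the Lie algebra of its derived group is contained in $\fs$. By the Theorem the two groups thus have the same derived group. They are reductive, and always have the same connected center (\cite[Thm.~1.3.1]{Vasiu}, \cite{UY}), so they are equal. Equality for one prime implies equality for all primes \cite[Thm.~4.3]{LP}.

Second, {\sl the $l$-primary part of $\Br(J_{\overline K})^{\Gal(\overline K/K)}$ has order bounded in terms of $q$, $n$ and $F$.} The $l$-primary part of $\Br(J_{\overline K})$ is $B\otimes\Q_l/\Z_l$, where
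$$
B=\bigl({\textstyle\bigwedge^2_{\Z_l}}T^*\bigr)(1)\big/\NS(J_{\overline K})\otimes\Z_l .
$$
From the description of $\fs\otimes\Omega$, the $\fs$-invariant alternating forms on $V$ are the forms $e(ux,y)$ with $u\in\Q_l[\delta+\delta^{-1}]$. These lie in the span of the divisor classes. Conversely, divisor classes are fixed by an open subgroup of the Galois group, so by the Theorem they are $\fs$-invariant. Hence $B$ is independent of $f$ as an $S$-module, and $B\otimes\Q_l$ has no $\fs$-invariants. So $(B\otimes\Q_l/\Z_l)^{S(N)}$ is a finite group independent of $f$, and it contains the Galois invariants.

The Theorem and both consequences also hold when $q\mid n$ and $n\geq6$, which includes hyperelliptic curves of even degree. Indeed, moving a root $\alpha$ of $f$ to infinity gives an equation of degree $n-1$ over $K(\alpha)$, with Galois group $A_{n-1}$ or $S_{n-1}$. All these fields $K(\alpha)$ lie in one finite extension of $F$.

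\vspace*{2ex}

{\bf 4.~Examples.}
We first show that $N$ must depend on $F$. Let $l>n$, let $f$ have Galois group $S_n$ over $\Q(\zeta)$, and let $G$ be its $l$-adic image. The kernel of $G\to S_n$ is a pro-$l$ group, so by the Schur--Zassenhaus theorem it has a complement $\Gamma\cong S_n$. Let $G(k)$ be the kernel of reduction mod $l^k$, and $K_k$ the number field fixed by $\Gamma\cdot G(k)$. Over $K_k$ the polynomial $f$ still has Galois group $S_n$, but its image mod $l^k$ has order only $n!$.

Next we show that the image need not contain $S$, even for polynomials over $\Q$. Let $q=l$ be odd, let $f$ be monic, and put $L=K(\zeta,\alpha_1,\ldots,\alpha_n)$. For every extension $L'$ of $L$, the functions $x-\alpha_i$ embed $J(L')/\lambda J(L')$ in the group of $n$-tuples in $L'^*/L'^{*l}$ with product $1$ \cite{Schaefer}. The class of $(\alpha_j,0)-\infty$ has coordinates $\alpha_j-\alpha_i$ for $i\neq j$. Therefore
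$$
L(J[\lambda^2])=L\bigl((\alpha_i-\alpha_j)^{1/l}: i<j\bigr).
$$
For the generic polynomial, the Galois group of this extension is the permutation module over $\F_l$ on the $\binom n2$ pairs of roots. Its vectors with sum zero are products of commutators with $S_n$. So the kernel of reduction mod $\lambda$, in the image of $S$ mod $\lambda^2$, has order at least $l^{\binom n2-1}$.

Now take $n\equiv1\bmod l$ with $n>l+1$, and set
$$
f_t(x)=n\int_0^x u^l(u-1)^{n-1-l}\,du-t .
$$
The Galois group of $f_t$ over $\C(t)$ is transitive, and is generated by cycles of lengths $l+1$ and $n-l$. These have exactly one point in common, so their commutator is a $3$-cycle. Its conjugates under powers of the two cycles generate $A_n$. Since $l+1$ is even, the group is $S_n$. By Hilbert's irreducibility theorem, $f_t$ has Galois group $S_n$ over $\Q(\zeta)$ for infinitely many $t\in\Q$.

For such $t$, each product $\prod_{i\neq j}(\alpha_j-\alpha_i)=f_t'(\alpha_j)$ is $n$ times an $l$-th power in $L$. Comparing different $j$ gives $n-1$ relations modulo $l$-th powers among the differences of the roots. These are independent, because for odd $l$ the equations $c_i+c_j=0$ $(i\neq j)$ have no nonzero solution in $\F_l^n$. Hence
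$$
[L(J[\lambda^2]):L]\leq l^{\binom n2-(n-1)} ,
$$
and the image does not contain $S$. The simplest case is $l=3$, $n=7$, which is the family of curves of genus $6$
$$
y^3=x^7-\tfrac72x^6+\tfrac{21}5x^5-\tfrac74x^4-t .
$$
Here $J[\lambda^2]=J[3]$, and the $3$-torsion generates an extension of $L$ of degree at most $3^{15}$, in place of the generic $3^{21}$.

Our method stops short of $n=4$, and thus of the Picard curves. The module $M$ for $A_4$ is induced from a subgroup of index $3$, so the argument of section~2 cannot exclude a limit group $H$ that normalizes a torus. We leave that case open.

\end{document}
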